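\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\textsf{Congested Clique}}
\newcommand{\DILC}{\textsf{D1LC}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{\textbf{A Short Proof of Constant-Round\\
(degree+1)-Coloring in Congested Clique}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the (\textsf{degree+1})-list coloring problem, every node of a graph holds
more colors than it has neighbors, and must choose one that no neighbor chooses.
Coy, Czumaj, Davies, and Mishra proved that this can be done deterministically
in a constant number of Congested Clique rounds.

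We give a short new proof of their theorem. Nodes are grouped into levels by
degree, and every fourth level is processed at the same time, by hashing nodes
and colors into buckets and coloring each bucket greedily. The analysis needs
only $3$-wise independence, the inequalities of Markov and Chebyshev, and
Lenzen's routing theorem.
\end{abstract}

%======================================================================
\section{Introduction}

A graph of maximum degree $\Delta$ can be colored with $\Delta+1$ colors by
visiting its nodes one at a time, and a basic question in distributed computing
is how far this process can be parallelized. We study the question in the \CC{}
model \cite{LPPP05}, where the $n$ nodes of the graph work in synchronous rounds
and any two of them, adjacent or not, can exchange $O(\log n)$ bits per round.

The sequential process only requires each node $v$ to have $d(v)+1$ colors to
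choose from, where $d(v)$ is its degree. Allowing arbitrary palettes of this size
gives the \emph{(\textsf{degree+1})-list coloring} problem (\DILC). It includes
$(\Delta+1)$-coloring and $(\Delta+1)$-list coloring, and it is the problem that
remains when either of them has been partly solved.

For $(\Delta+1)$-list coloring there is a simple constant-round algorithm, which
splits nodes and colors into buckets and solves the buckets independently
\cite{CFGUZ19,CDP21}. Coy, Czumaj, Davies, and Mishra \cite{CCDM23} achieved
constant round complexity for \DILC{} too, but handling all degrees at once took
considerably more machinery. This suggests the following question.

\begin{quote}
\emph{Are independent buckets, each colored greedily, already enough to solve
\DILC{} in a constant number of rounds?}
\end{quote}

We show that they are, and so obtain a short proof of the main theorem of
\cite{CCDM23}.

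\begin{theorem}\label{thm:main}
Every instance of (\textsf{degree+1})-list coloring can be solved
deterministically in $O(1)$ rounds of the \CC.
\end{theorem}

There is no restriction on the degrees. As in \cite{CCDM23}, local computation is
polynomial, and the names of colors may have up to $n^{O(1)}$ bits. The constant
in the round complexity is large, and we have not tried to optimize it.

\subsection{Background and Related Works}

Parter \cite{Par18} and Parter and Su \cite{PS18} used random partitions of the
nodes to compute $(\Delta+1)$-colorings in the \CC{} in
$O(\log\log\Delta\cdot\log^*\Delta)$ and $O(\log^*\Delta)$ rounds, respectively.
Chang, Fischer, Ghaffari, Uitto, and Zheng \cite{CFGUZ19} partitioned the colors
along with the nodes, and obtained a randomized $O(1)$-round algorithm for
$(\Delta+1)$-list coloring. Czumaj, Davies, and Parter \cite{CDP21} gave a simpler
algorithm that is also deterministic.

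\paragraph{(\textsf{degree+1})-list coloring.}
Bamberger, Kuhn, and Maus \cite{BKM20} solved \DILC{} deterministically in
$O(\log\Delta\log\log\Delta)$ rounds. To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} is that of Coy et al.\ \cite{CCDM23}. We compare it with
ours in Section~\ref{sec:overview}, referring to its full version.

\paragraph{Palette sparsification.}
Sampling a few colors per node reduces a coloring problem to an instance of size
$n\log^{O(1)}n$. This is known for $(\Delta+1)$-coloring \cite{ACK19} and for
\DILC{} \cite{AA20,HKNT22}, and for $(\Delta+1)$-coloring there is now a variant
with a short proof \cite{AY25,McG26}. These results do not give
Theorem~\ref{thm:main}: they are randomized, and a single node can receive only
$O(n)$ messages in $O(1)$ rounds.

\paragraph{Derandomization.}
Like \cite{CDP21,CCDM23}, we select hash functions by the method of conditional
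expectations, in the form developed for the \CC{} by Censor-Hillel, Parter, and
Schwartzman \cite{CPS20}. Section~\ref{sec:mce} proves the statement we need.

\subsection{Technical Overview}\label{sec:overview}

Suppose first that all degrees lie between $D$ and $D^{1.5}$. Following
\cite{CFGUZ19}, hash both nodes and colors into $k\approx D^{0.8}$ buckets, and
let each node use only the colors in its own bucket. Different buckets cannot
conflict. A bucket has size about $(n/k)\cdot(D^{1.5}/k)\le n$, so one network
node can color it. If a node has some \emph{slack}, meaning noticeably more colors
than competing neighbors, then it probably has more colors than neighbors inside
its bucket. Slack is created by deferring a small random set of nodes until later.

In general the degrees fall into $O(\log\log n)$ such ranges, called
\emph{levels}, and there is no time to treat the levels one by one. Coy et al.\
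treat them all together. They arrange the buckets of all levels in a tree, and
move nodes down the tree for twenty iterations until each is left with one color.
A node whose neighbors mostly have much larger degree gets no useful slack from
deferral, so they precede this with a random color trial. The analysis of that
trial is the longest part of their proof. It uses $100$-wise independence,
fiftieth and hundredth moments, and negative association. Its derandomization
reads $2$-hop neighborhoods, which in turn requires a reduction to
$\Delta=O(\sqrt n)$, taken from \cite{CDP21a}.

We avoid the tree, the color trial, and the degree reduction by means of two
observations.

\begin{itemize}
\item \emph{Levels that are four apart hardly interact.} Let $v$ have degree at
most $D^{1.5}$, and let a neighbor $u$ lie at least four levels higher. The bucket
of $u$ contains at most a $D^{-4}$ fraction of the colors. By a union bound, it is
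likely that no such neighbor has \emph{any} color of $v$ in its bucket, and then
$v$ can ignore all of them. So we use four phases, and in phase $j$ we color all
levels congruent to $j$ modulo $4$, independently of one another.

\item \emph{A node keeps its slack while it waits for its phase.} The much higher
neighbors take none of its colors, for the reason just given. Every other neighbor
takes at most one color, and stops being a competitor when it does. These other
neighbors have degree at most polynomial in that of $v$, so one initial deferral
step gives enough slack against them for all four phases.
\end{itemize}

A node for which anything goes wrong is deferred as well. In total, a node of
degree $d$ is deferred with probability $O(d^{-0.01})$, and one hundred
repetitions leave a graph with $O(n)$ edges.

Several ingredients come from \cite{CCDM23}: doubly exponential levels, deferral
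with a degree-dependent probability, and sums of powers of the degrees as the
measure of progress. The intuition that neighbors of much higher degree tend to
take colors outside one's palette also underlies their color trial, and appears in
\cite{AA20,HKNT22}. Our contribution is the four-phase schedule and the invariant
that supports it. No result of these papers is used in the proof.

%======================================================================
\section{Preliminaries}

The input to \DILC{} is a graph on $n\ge2$ nodes, in which each node $v$ knows its
set of neighbors $N(v)$ and a palette $\Psi(v)$ of more than $d(v)=|N(v)|$ colors.
Each node must output a color of its palette, and adjacent nodes must output
different colors. A \emph{word} is $O(\log n)$ bits. In one round every node can
send a word to every other node, so we may assume that the nodes are numbered
$1,\dots,n$. We also assume that a color fits in a word; Section~\ref{sec:colors}
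removes this assumption. We use the following routing theorem.

\begin{lemma}[Lenzen \cite{Len13}]\label{lem:route}
If every node is the source of $O(n)$ one-word messages and the destination of
$O(n)$ one-word messages, then all messages can be delivered deterministically in
$O(1)$ rounds.
\end{lemma}

\subsection{Notation}

Logarithms are to base $2$. To \emph{announce} a word is to send it to all nodes.
A node that takes a color announces it, and its neighbors delete that color from
their palettes. We write $G$ for the graph induced by the nodes that are still
uncolored, and $N(v)$, $d(v)$, $\Psi(v)$ for the current neighborhood, degree, and
palette of $v$ in $G$. A node loses a color to a neighbor only when it also loses
that neighbor, so $|\Psi(v)|>d(v)$ always holds. Colored nodes continue to take
part in communication, and $n$ always denotes the original number of nodes.

\subsection{Bounded Independence}\label{sec:hash}

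An \emph{item} is a node or a color. We encode the items as distinct elements of
the field with $2^m$ elements, where $\log n\le m=O(\log n)$, and view field
elements as $m$-bit strings. All our hash functions have the form
\[
  h(z)=a_0+a_1z+a_2z^2 ,
\]
and the $3m$-bit string $(a_0,a_1,a_2)$ is the \emph{seed} of $h$. We call $h$
\emph{random} if its seed is uniformly distributed. By interpolation, a random $h$
takes independent uniform values on any three distinct items. In particular, after
conditioning on its value at one item, its values at the other items are uniform
and pairwise independent.

If $Z$ is a sum of pairwise independent indicator variables, each taken with a
sign $+$ or $-$, then $\Var[Z]$ is at most the sum of the expectations of these
indicators. We combine this with Chebyshev's inequality,
$\Pr[\,|Z-\E[Z]|\ge t\,]\le\Var[Z]/t^2$.

\subsection{The Method of Conditional Expectations}\label{sec:mce}

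\begin{lemma}[cf.\ \cite{CPS20,CDP21}]\label{lem:mce}
Let $t=O(\log n)$, and suppose that each node $v$ knows a function
$f_v:\{0,1\}^t\to\{0,1,\dots,n^{O(1)}\}$. In $O(1)$ rounds, the nodes can
deterministically agree on a seed $\sigma\in\{0,1\}^t$ for which
$\sum_v f_v(\sigma)$ is at most its average over all seeds.
\end{lemma}

\begin{proof}
We fix the seed in $O(1)$ blocks of at most $\log n$ bits. Given the prefix fixed
so far, there are at most $n$ ways to extend it by one block; assign the $i$th
extension to node $i$. Each node $v$ sends to node $i$ the sum of $f_v$ over all
seeds that begin with the $i$th extension. This sum fits in a word. Node $i$
announces the total it receives, and all nodes adopt the first extension with the
smallest total. The extensions divide the remaining seeds into classes of equal
size, so the average of $\sum_v f_v$ over the remaining seeds never increases.
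\end{proof}

\subsection{A Note on Color Space}\label{sec:colors}

Suppose that colors are integers in $[0,2^{n^a})$ for some constant $a$. They can
be shortened by the usual fingerprinting with primes. Each node first keeps only
$d(v)+1\le n$ colors. Let $t=\lceil(a+3)\log n\rceil$, and let the seeds in
$\{0,1\}^t$ index the first $2^t$ primes, each of which is at most $n^{O(1)}$. Let
$f_v(\sigma)$ count the pairs of colors in $\Psi(v)$ that are congruent modulo the
prime with index $\sigma$. Two distinct colors are congruent modulo at most $n^a$
primes, and the palettes contain fewer than $n^3$ pairs in total. Hence the average
of $\sum_v f_v$ is less than $1$, and Lemma~\ref{lem:mce} finds a prime modulo
which no two colors of the same palette are congruent. Replacing colors by their
residues gives a \DILC{} instance with one-word colors. A solution to it solves the
original instance, because colors with different residues are different.

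%======================================================================
\section{The \DILC{} Algorithm}\label{sec:alg}

The algorithm consists of one hundred \emph{sweeps}, each of which colors part of
the remaining graph. During a sweep, every uncolored node is either \emph{active}
or \emph{deferred}. A deferred node keeps its palette up to date, but is not
colored in that sweep. All changes of status are announced.

\begin{algorithm}[H]
\caption{\textsc{Color}$(G)$}\label{alg:main}
\begin{enumerate}
\item For $x=0.01,\,0.02,\,\dots,\,1$, perform the following sweep.
  \begin{enumerate}
  \item Isolated nodes of $G$ take any color of their palettes. Every other node
  $v$ of $G$ sets $p(v):=d(v)+1$, keeps exactly $p(v)$ colors, announces $p(v)$,
  and becomes active.
  \item Run \textsc{SubSample}.
  \item Run \textsc{Phase}$(0)$, \textsc{Phase}$(1)$, \textsc{Phase}$(2)$, and
  \textsc{Phase}$(3)$, in this order.
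  \end{enumerate}
\item Each uncolored node sends its neighbors and $d(v)+1$ of its colors to node
$1$, which completes the coloring greedily and returns the colors.
\end{enumerate}
\end{algorithm}

The value $p(v)$ stays fixed throughout a sweep, and so does everything in the next
definition. Note that $2\le p(v)\le n$, and that $d(v)$ and $|\Psi(v)|$ never
exceed $p(v)$.

\begin{definition}\label{def:level}
Let $D_\ell:=2^{(1.5)^\ell}$ for $\ell=0,1,2,\dots$. The \textbf{level} $\ell(v)$
of $v$ is the integer $\ell$ with $D_\ell\le p(v)<D_{\ell+1}$. We put
\[
  D(v):=D_{\ell(v)}
  \qquad\text{and}\qquad
  s(v):=\tfrac12\,p(v)\,D(v)^{-0.08}.
\]
A neighbor $u$ of $v$ is a \textbf{high} neighbor if $\ell(u)\ge\ell(v)+4$, and an
\textbf{ordinary} neighbor otherwise.
\end{definition}

Since $1.5^3<4$ and $1.5^4>5$, we have
\begin{equation}\label{eq:levels}
  D(v)\le p(v)<D(v)^{1.5},\qquad
  \begin{cases}
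    D(u)\le D(v)^4 & \text{if $u$ is an ordinary neighbor of $v$,}\\
    D(u)\ge D(v)^5 & \text{if $u$ is a high neighbor of $v$.}
  \end{cases}
\end{equation}
\textsc{SubSample} establishes the following invariant, and each phase preserves
it.

\begin{quote}
\textbf{Slack invariant.} For every active node $v$, the size of $\Psi(v)$ exceeds
the number of active ordinary neighbors of $v$ by at least $s(v)$.
\end{quote}

Each of the five procedure calls in a sweep chooses its own hash function $h$,
which makes some active nodes \emph{bad}, and defers those nodes. For every
candidate $h$, a node will be able to tell without communication whether $h$ makes
it bad. The seed of $h$ is always chosen by Lemma~\ref{lem:mce}, with
\begin{equation}\label{eq:cost}
  f_v(\sigma):=
  \begin{cases}
    \lceil p(v)^x\rceil & \text{if $v$ is active and the seed $\sigma$ makes it bad,}\\
    0 & \text{otherwise.}
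  \end{cases}
\end{equation}
This is the only use of the parameter $x$. The algorithm is therefore
deterministic, and random hash functions appear only in its analysis.

Sections~\ref{sec:sample} and~\ref{sec:phase} describe the two procedures. For
each we prove that it is correct for \emph{every} $h$, and that a \emph{random} $h$
rarely makes a given node bad. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

%======================================================================
\section{\textsc{SubSample}}\label{sec:sample}

\begin{algorithm}[H]
\caption{\textsc{SubSample}}
\begin{enumerate}
\item Choose $h$. A node $u$ is \emph{sampled} if $h(u)$ begins with
$\lfloor 0.02\log D(u)\rfloor$ zeros.
\item A node $v$ is \emph{bad} if it is sampled, or if it has more than
$p(v)-s(v)$ ordinary neighbors that are not sampled. Defer all bad nodes.
\end{enumerate}
\end{algorithm}

All levels are known to all nodes, so $v$ can evaluate this condition for any $h$.

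\begin{lemma}\label{lem:sample}
For every $h$, the slack invariant holds after \textsc{SubSample}. For random $h$,
each node $v$ is bad with probability at most $6D(v)^{-0.02}$.
\end{lemma}

\begin{proof}
A node $v$ that stays active has $p(v)$ colors and at most $p(v)-s(v)$ active
ordinary neighbors. This is the first claim.

For the second, write $p,D,s$ for $p(v),D(v),s(v)$. Any node $u$ is sampled with
probability between $D(u)^{-0.02}$ and $2D(u)^{-0.02}$. So $v$ is sampled with
probability at most $2D^{-0.02}$, and by \eqref{eq:levels} each ordinary neighbor
of $v$ is sampled with probability at least $D^{-0.08}$. The number $X$ of
unsampled ordinary neighbors of $v$ therefore satisfies
$\E[X]\le(1-D^{-0.08})p=p-2s$ and $\Var[X]\le p$. By Chebyshev's inequality,
\[
  \Pr[X>p-s]\le\frac{p}{s^2}=\frac{4D^{0.16}}{p}\le4D^{-0.84}.\qedhere
\]
\end{proof}

%======================================================================
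\section{\textsc{Phase}}\label{sec:phase}

\subsection{Assigning Nodes to Buckets}

Let $k(v):=2^{\lceil0.8\log D(v)\rceil}$, so that
$D(v)^{0.8}\le k(v)<2D(v)^{0.8}$. Given $h$, we say that an item $z$
\emph{matches} the node $v$ if $h(z)$ and $h(v)$ agree in their first $\log k(v)$
bits. For an active node $v$, define
\begin{align*}
  B(v)&:=\{u:\ u\text{ is active},\ \ell(u)=\ell(v),\text{ and $u$ matches $v$}\},\\
  L(v)&:=\{c\in\Psi(v):\ c\text{ matches }v\}.
\end{align*}
These sets, and the definition below, refer to the state at the start of the
phase. As $k(v)$ depends only on the level of $v$, the sets $B(v)$ partition the
active nodes. We call them \emph{buckets}. The \emph{leader} of a bucket is its
lowest-numbered node.

\begin{definition}\label{def:bad}
An active node $v$ is \textbf{bad} if at least one of the following holds, and
\textbf{good} otherwise.
\begin{enumerate}
\item[(1)] It has too few colors in its bucket: $|L(v)|\le|N(v)\cap B(v)|$.
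\item[(2)] It would overload its bucket: $|L(v)|\cdot|B(v)|>n$.
\item[(3)] Some color of $\Psi(v)$ matches an active high neighbor of $v$.
\end{enumerate}
\end{definition}

Node $v$ knows its own palette and neighbors, and the level and status of every
node, so it can evaluate these conditions for any $h$. The definition applies to
\emph{all} active nodes, including those whose level is not colored in the current
phase.

\begin{algorithm}[H]
\caption{\textsc{Phase}$(j)$}
\begin{enumerate}
\item Choose $h$, and defer all bad nodes.
\item Each good node $v$ with $\ell(v)\equiv j\pmod4$ sends $L(v)$ and
$N(v)\cap B(v)$ to the leader of $B(v)$.
\item Each leader goes through the nodes $v$ it has heard from, and gives each a
color of $L(v)$ that it has not yet given to a neighbor of $v$. It returns these
colors to the nodes.
\end{enumerate}
\end{algorithm}

\subsection{Bad Nodes Are Rare}

\begin{lemma}\label{lem:bad}
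Suppose that the slack invariant holds at the start of a phase. For random $h$,
each active node $v$ is bad with probability at most $19D(v)^{-0.04}$.
\end{lemma}

\begin{proof}
Write $p,D,s,k$ for $p(v),D(v),s(v),k(v)$. Every item other than $v$ matches $v$
with probability $1/k$, and these events are pairwise independent
(Section~\ref{sec:hash}). We bound the three conditions in turn.

\emph{Condition (1).} Let $A$ be the set of active neighbors of $v$ in level
$\ell(v)$. They are ordinary neighbors, so $|\Psi(v)|-|A|\ge s$ by the invariant.
The variable $Z:=|L(v)|-|N(v)\cap B(v)|$ is the number of items of $\Psi(v)$ that
match $v$, minus the number of items of $A$ that do. Hence $\E[Z]\ge s/k$ and
$\Var[Z]\le2p/k$. By Chebyshev's inequality,
\[
  \Pr[Z\le0]\le\frac{2p/k}{(s/k)^2}=\frac{8kD^{0.16}}{p}\le16D^{-0.04}.
\]

\emph{Condition (2).} The product $|L(v)|\cdot|B(v)|$ counts the pairs $(c,u)$ in
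which $c\in\Psi(v)$, $u$ is an active node of level $\ell(v)$, and both match $v$.
A given pair is counted with probability $1/k$ if $u=v$, and $1/k^2$ otherwise. So
the product has expectation at most $p/k+pn/k^2$. By Markov's inequality, together
with $p\le n$ and $p<D^{1.5}$, it exceeds $n$ with probability at most
\[
  \frac1k+\frac{p}{k^2}\le D^{-0.8}+D^{-0.1}\le2D^{-0.1}.
\]

\emph{Condition (3).} There are at most $p^2<D^3$ pairs $(c,u)$ of a color
$c\in\Psi(v)$ and a high neighbor $u$. By \eqref{eq:levels}, $c$ matches $u$ with
probability $1/k(u)\le D(u)^{-0.8}\le D^{-4}$. So the condition holds with
probability at most $D^{-1}$.

The three bounds add up to at most $19D^{-0.04}$.
\end{proof}

\subsection{Coloring Good Nodes}

\begin{lemma}\label{lem:good}
For every $h$, \textsc{Phase}$(j)$ runs in $O(1)$ rounds, properly colors all good
nodes $v$ with $\ell(v)\equiv j\pmod4$, and preserves the slack invariant.
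\end{lemma}

\begin{proof}
Recall that a good node satisfies none of the conditions of
Definition~\ref{def:bad}.

\emph{Rounds.} By (1) and (2), a good node $v$ in a bucket $B$ sends fewer than
$2|L(v)|\le2n/|B|$ words. The leader of $B$ thus receives at most $2n$ words, and
it leads no other bucket. So Lemma~\ref{lem:route} applies.

\emph{Coloring.} By (1), the leader always finds a color for $v$. This color is in
the current palette of $v$, so it differs from the colors taken by neighbors before
this phase. A node only takes a color that matches it, so (3) gives:
\begin{equation}\label{eq:high}
  \text{if $v$ is good, no high neighbor of $v$ takes a color of $\Psi(v)$ in this phase.}
\end{equation}
Now let $u$ and $v$ be adjacent nodes that are both colored in this phase, with
$\ell(u)\ge\ell(v)$. If they are in the same bucket, their leader gives them
different colors. If they are in different buckets of the same level, no color
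matches both. If they are in different levels, then $\ell(u)\ge\ell(v)+4$, and
their colors differ by \eqref{eq:high}.

\emph{Invariant.} A node $v$ that is still active after the phase is good. By
\eqref{eq:high}, each color that it loses is taken by an ordinary neighbor, which
was active before the phase and is not active afterwards. So the number of active
ordinary neighbors of $v$ falls by at least as much as $|\Psi(v)|$ does.
\end{proof}

%======================================================================
\section{Proof of the Main Theorem}\label{sec:proof}

We measure progress by $\Phi_x(G):=\sum_{v\in V(G)}(d_G(v)+1)^x$.

\begin{lemma}\label{lem:sweep}
The sweep with parameter $x$ takes $O(1)$ rounds and extends the current coloring
properly. If $G$ and $G'$ are the uncolored graphs before and after it, then
\[
  \Phi_x(G')\le200\,\Phi_{x-0.01}(G).
\]
\end{lemma}

\begin{proof}
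The first sentence follows from Lemmas~\ref{lem:mce} and~\ref{lem:good}. By
Lemmas~\ref{lem:sample} and~\ref{lem:good}, the slack invariant holds at the start
of every phase, whichever seeds were chosen earlier. So Lemmas~\ref{lem:sample}
and~\ref{lem:bad} show that, in each of the five procedure calls, a random $h$
makes an active node $v$ bad with probability at most
$20D(v)^{-0.02}\le20p(v)^{-0.01}$. The last step uses $p(v)\le D(v)^2$.

Since $\lceil p(v)^x\rceil\le2p(v)^x$, the seed that Lemma~\ref{lem:mce} selects
for the costs \eqref{eq:cost} satisfies
\[
  \sum_{v\text{ bad}}p(v)^x
  \;\le\;\sum_{v\text{ active}}2p(v)^x\cdot20p(v)^{-0.01}
  \;\le\;40\,\Phi_{x-0.01}(G).
\]
A node that is never deferred is colored in the phase of its level. Hence every
node $v$ of $G'$ was bad in one of the five calls. As $d_{G'}(v)+1\le p(v)$, adding
the five inequalities proves the lemma.
\end{proof}

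\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. The input graph has $\Phi_0=n$. By
Lemma~\ref{lem:sweep} and induction, the uncolored graph after $i$ sweeps has
$\Phi_{i/100}\le200^i\,n$. After one hundred sweeps it therefore satisfies
\[
  \sum_{v\in V(G)}(d(v)+1)=\Phi_1(G)\le200^{100}\,n=O(n).
\]
The last step thus sends $O(n)$ words to node $1$, which takes $O(1)$ rounds by
Lemma~\ref{lem:route}. Every remaining node has more colors than uncolored
neighbors, so the greedy completion succeeds. Local computation is polynomial,
because each use of Lemma~\ref{lem:mce} ranges over $n^{O(1)}$ seeds.
\end{proof}

%======================================================================
\end{document}
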